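\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\newcommand{\VCS}{{\sc $\lambda$-Vertex Connected Subgraph}}
\newcommand{\bs}{\setminus}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\proof}{\noindent{\bf Proof: }}
\newcommand{\QED}{\mbox{}\hspace*{\fill}{$\Box$}\medskip}

\title{An FPT Algorithm for $\lambda$-Vertex Connected Subgraph\\ in Undirected Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of edges of a $\lambda$-connected graph is removable if the graph is still $\lambda$-connected without it. \VCS\ asks for a removable set of $k$ edges. We show that on undirected graphs this problem is fixed parameter tractable with parameter $k+\lambda$, also when edges have weights. This answers a question of Bang-Jensen et al.\ (SODA 2018). Such algorithms were known for digraphs, for edge-connectivity, and for $\lambda\le 2$.

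The central lemma concerns edges that can be removed alone, but not together with a given small removable set. If there are many of them, then many lie in a row of vertex sets with at most $2\lambda$ neighbors each. This leads to a deterministic algorithm with running time $2^{O(k(\log k+\lambda^6))}\cdot n^{O(1)}$. For fixed $\lambda$ it also leads to a randomized compression of the unweighted problem into $O(k^6)$ bits.
\end{abstract}

\section{Introduction}

A network survives the failure of any $\lambda-1$ nodes precisely when its graph is $\lambda$-connected. A basic task in network design is to keep this property while giving up as many links as possible. The task is $NP$-hard already for $\lambda=2$, because a 2-connected spanning subgraph with $n$ edges is a Hamilton cycle. It has mostly been studied through approximation algorithms, see e.g.~\cite{CT}.

Every $\lambda$-connected spanning subgraph has at least $\lambda n/2$ edges, so its size is of little use as a parameter. One counts the edges that are saved instead.\\

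\noindent
\VCS:\\
{\sc instance}: A $\lambda$-connected undirected graph $G$ and an integer $k$.\\
{\sc question}: Is there a set $Y$ of $k$ edges such that $G-Y$ is $\lambda$-connected?\\

In the \emph{weighted} version the edges have nonnegative weights, and we want a heaviest set $Y$ of at most $k$ edges such that $G-Y$ is $\lambda$-connected. We look for a \emph{fixed parameter tractable (FPT)} algorithm, that is, one whose running time is a polynomial in the input size multiplied by a function of $k$ and $\lambda$.

Bang-Jensen, Basavaraju, Klinkby, Misra, Ramanujan, Saurabh and Zehavi~\cite{BBK} studied four versions of this problem, for fixed $\lambda$. For edge-connectivity, in graphs and in digraphs, they gave algorithms with running time $2^{O(k\log k)}\cdot n^{O(1)}$ and polynomial compressions of the unweighted problems. They also gave an FPT algorithm for vertex-connectivity in digraphs. They left open the fourth version, vertex-connectivity in undirected graphs. For $\lambda=1$ it is solved by the greedy algorithm. For $\lambda=2$, Gutin, Ramanujan, Reidl and Wahlstr\"om~\cite{GRRW} gave a $2^{O(k\log k)}\cdot n^{O(1)}$ algorithm and a randomized polynomial kernel. To our knowledge no FPT algorithm was known for any $\lambda\ge3$.

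Both papers delete edges greedily, and examine the edges that cease to be deletable in one step. If there are many, they show that $k$ of them can be deleted together, or that one of them is irrelevant. The first outcome cannot be expected in general. Take a long cycle and $\lambda-1$ further vertices, the hubs. For each vertex $v$ of the cycle add $\lambda$ new vertices, adjacent to $v$ and to all hubs. Every edge of the cycle can be deleted. No other edge can, since it has an end of degree $\lambda$. Yet after deleting any two edges of the cycle, the hubs separate the graph. In general such rings may be wider, may be nested, and may appear only after other edges have been deleted.

\textbf{Our contribution.}
We settle the remaining version for all $\lambda$, with weights. For fixed $\lambda$ our running time is $2^{O(k\log k)}\cdot n^{O(1)}$, as in the known cases, and the degree of the polynomial does not depend on $\lambda$.

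Our approach adapts the one that Bonsma and Dorn~\cite{BD} used for out-branchings with many leaves, which in turn builds on Alon et al.~\cite{AFGKS}. They first discard the \emph{useless} arcs, those that occur in no out-branching. They then take an out-branching that cannot be improved by exchanging one arc, and study the useful arcs for which the exchange fails. Either these arcs yield many leaves, or they are laid out along paths with narrow cuts, and dynamic programming applies. We also discard the useless edges, and study the useful edges that cannot be exchanged into a solution. We call them \emph{blocked}. Either few edges are blocked, and then an exchange shows that light edges are not needed, or many blocked edges are laid out along one path with narrow cuts.

An overview is given in Section~\ref{sect:overview}, and the key lemma on blocked edges is proved in Section~\ref{sect:blocked}. Nested minimum separators play a similar role in~\cite{BBK,GRRW} and in the treewidth reduction of Marx, O'Sullivan and Razgon~\cite{MOR}. What matters here is that the pieces we obtain have at most $2\lambda$ neighbors in $G$ itself, however large $k$ is. We therefore need no description of the rings. In Sections~\ref{sect:minimal} and~\ref{sect:repr} we pass to a minimal piece and tabulate its partial solutions. This follows the recursive understanding method of Kawarabayashi and Thorup~\cite{KT} and Chitnis et al.~\cite{CCHPP}. The algorithm is summarized in Section~\ref{sect:summary}, and the compression is given in Section~\ref{sect:compression}.

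\section{Preliminaries}

\paragraph{General definitions}

Graphs are finite and simple, and $n=|V(G)|$. For $X\subseteq V(G)$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$, and let $N[X]=X\cup N(X)$. Let $E(X)$ be the set of edges with \emph{at least one} end in $X$, and $E(A,B)$ the set of edges between $A$ and $B$. A subscript names the graph when it is not $G$. A vertex set is \emph{connected} if it induces a connected graph.

A graph is \emph{$\lambda$-connected} if it has more than $\lambda$ vertices and stays connected when fewer than $\lambda$ vertices are deleted. We assume $\lambda\ge2$ and $k\ge1$. Besides Menger's theorem we use the following standard facts.

\begin{proposition}\label{prop:basic}
(a) Any two vertices of a $\lambda$-connected graph are joined by $\lambda$ internally disjoint paths. Hence $|S|+|E(A,B)|\ge\lambda$ for every partition $(A,S,B)$ of its vertex set with $A,B\ne\emptyset$.

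(b) In every graph, $|N(X\cup X')|+|N(X\cap X')|\le|N(X)|+|N(X')|$.
\end{proposition}

The next statement is the bound on important separators~\cite{Marx,CLL}.

\begin{proposition}\label{prop:important}
Let $x$ and $y$ be distinct nonadjacent vertices of a graph, and let $\mathcal K$ be the family of connected sets $K$ with $x\in K$, $y\notin N[K]$ and $|N(K)|\le p$. In time $4^p\cdot n^{O(1)}$ one can list at most $4^p$ members of $\mathcal K$ such that every member of $\mathcal K$ is contained in a listed one.
\end{proposition}

Let $\Sigma\subseteq T$ be vertex sets of a digraph. Call $I\subseteq T$ independent if there are $|I|$ disjoint directed paths, possibly of length zero, from $\Sigma$ to $I$. This defines a matroid on $T$, a \emph{gammoid}.

\begin{proposition}\label{prop:gammoid}
(a) Every gammoid is representable over some field~\cite{Mason}.

(b) For $s\ge12$ there are at most $2^{s^3/4}$ representable matroids on a given set of $s$ elements~\cite{Nelson}.

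(c) For a gammoid with $s$ elements, given by a digraph with $n$ vertices, one can compute in randomized polynomial time a matrix of $O(s^2(s+\log n))$ bits that represents it with probability at least $1-2^{-s}$~\cite{KW}.
\end{proposition}

\paragraph{Definitions for removable sets and regions}

From now on $G$ is $\lambda$-connected. A set $Y$ of edges is \emph{removable} if $G-Y$ is $\lambda$-connected. Subsets of removable sets are removable. A removable set of at most $k$ edges is \emph{optimal} if it has maximum weight among such sets.

An edge $f$ is \emph{useful} if $\{f\}$ is removable, and \emph{useless} otherwise. A removable set $Y$ \emph{blocks} a useful edge $f\notin Y$ if $Y+f$ is not removable.

A \emph{region} is a nonempty connected set $R\subseteq V(G)$ with $|N(R)|\le2\lambda$. In particular $V(G)$ is a region. Two regions are \emph{separated} if they are disjoint and no edge joins them.

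\section{An FPT Algorithm for $\lambda$-Vertex Connected Subgraph}

\subsection{Overview of the Algorithm}
\label{sect:overview}

The algorithm never changes the graph. It keeps a set $E^*$ of useful edges, the \emph{candidates}, which always contains an optimal set. It shrinks $E^*$ until exhaustive search is affordable. Put
\[
\rho=2^{16\lambda^6},\qquad \tau=k^2\rho,\qquad \beta=k\lambda(2k+2\lambda+2)(\tau+2).
\]
A region $R$ is \emph{crowded} if $E(R)$ contains more than $\tau$ candidates. It is \emph{minimal crowded} if, in addition, no proper subset of $R$ is a crowded region.

\medskip
\noindent{\bf Algorithm 1.} Input: a $\lambda$-connected graph $G$, edge weights, and $k$.
\begin{enumerate}
\item\label{st:useful} Let $E^*$ be the set of useful edges.
\item\label{st:stop} If $|E^*|\le\tau$, try all subsets of $E^*$ with at most $k$ edges, and return a heaviest removable one.
\item\label{st:region} Find a minimal crowded region $R$, and let $U=E^*\cap E(R)$.
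\item\label{st:heavy} Let $U_0$ consist of the $\beta+k$ heaviest edges of $U$, or of all of $U$ if there are fewer. Ties are broken arbitrarily.
\item\label{st:repr} Compute a set $U_1\subseteq U_0$ of at most $\tau$ representative edges.
\item\label{st:update} Replace $E^*$ by $(E^*\bs U)\cup U_1$, and go to Step~\ref{st:stop}.
\end{enumerate}

Step~\ref{st:useful} takes one connectivity test per edge. Steps~\ref{st:region} and~\ref{st:heavy} are treated in Section~\ref{sect:minimal}, and Step~\ref{st:repr} in Section~\ref{sect:repr}.

\subsection{The Structure of Blocked Edges}
\label{sect:blocked}

In this section we prove the key lemma. We first recall how minimum separators can be nested.

Let $u,v$ be nonadjacent vertices of a graph $H$, joined by internally disjoint paths $P_1,\ldots,P_\lambda$. We order each path from $u$ to $v$. Call $X\subseteq V(H)$ \emph{tight} if $u\in X$, $v\notin N_H[X]$ and $|N_H(X)|=\lambda$.

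\begin{lemma}\label{lem:tight}
If $X$ is tight, then every $P_j$ contains exactly one vertex of $N_H(X)$, and $X\cap V(P_j)$ consists of the vertices before it. The union of two tight sets is tight.
\end{lemma}
\proof
If $u\in X$ and $v\notin N_H[X]$, then every $P_j$ has an inner vertex in $N_H(X)$, so $|N_H(X)|\ge\lambda$. If $X$ is tight, each path therefore has exactly one such vertex. The path stays in $X$ until it reaches that vertex. It cannot return to $X$, since it would have to leave through a second vertex of $N_H(X)$.

If $X$ and $X'$ are tight, the lower bound applies to both $X\cup X'$ and $X\cap X'$. By Proposition~\ref{prop:basic}(b) it holds with equality for both.
\QED

\begin{lemma}\label{lem:key}
Let $q,t\ge1$ be integers, and let $Y$ be removable with $|Y|\le k$. Let $U$ be a set of more than $k\lambda(q+2k)(t+2)$ useful edges that are all blocked by $Y$. Then there are $q$ pairwise separated regions $W$, each with $|E(W)\cap U|>t$. They can be found in polynomial time.
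\end{lemma}
\proof
Order the edges of $Y$, and let $Y_i$ consist of the first $i$ of them. Every $f\in U$ is useful, so there is an $i\ge1$ such that $Y_{i-1}+f$ is removable and $Y_i+f$ is not. Fix an $i$ that serves for more than $\lambda(q+2k)(t+2)$ edges of $U$, and let $U'$ be the set of these edges.

Let $uv$ be the $i$-th edge of $Y$, and let $H=G-Y_i$. Then $H$ is $\lambda$-connected, and $u$ and $v$ are nonadjacent in $H$. Fix internally disjoint $u$--$v$ paths $P_1,\ldots,P_\lambda$ in $H$.

Let $f\in U'$. The graph $H-f$ is not $\lambda$-connected, but it becomes so when $uv$ is added. Hence some set $S\subseteq V(G)\bs\{u,v\}$ with $|S|\le\lambda-1$ separates $u$ from $v$ in $H-f$. One of the paths $P_j$ avoids $S$, and this path must contain $f$. Choose an end $x_f$ of $f$ different from $u$ and $v$. Then $S+x_f$ separates $u$ from $v$ in $H$. The component $X_f$ of $u$ in $H-S-x_f$ has at least $\lambda$ neighbors, all in $S+x_f$. So $X_f$ is tight and $x_f\in N_H(X_f)$.

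One of the paths, say $P$, now contains edges $f_0,f_1,\ldots,f_L$ of $U'$ in this order, where $L=(q+2k)(t+2)$. Write $x_a=x_{f_a}$. The vertices $x_0,\ldots,x_L$ also occur on $P$ in this order, where consecutive ones may coincide. Put
\[
X_a=X_{f_0}\cup\cdots\cup X_{f_a}.
\]
By Lemma~\ref{lem:tight} the sets $X_0\subseteq\cdots\subseteq X_L$ are tight, and $X_a\cap V(P)$ consists of the vertices before $x_a$. Thus $x_a$ is the only vertex of $N_H(X_a)$ on $P$.

For $j=1,\ldots,q+2k$, let $a=(j-1)(t+2)$ and $b=j(t+2)$, and define
\[
Z_j=X_b\bs N_H[X_a].
\]
The subpath of $P$ from $x_a$ to $x_b$ contains the $t+1\ge2$ edges $f_{a+1},\ldots,f_{b-1}$. So it has inner vertices, and each of its edges has an inner vertex as an end. All its inner vertices lie in $Z_j$. Let $W_j$ be the component of $H[Z_j]$ that contains them. Then $|E(W_j)\cap U|>t$.

A vertex of $N_H(W_j)$ lies in $N_H[X_b]$ but not in $Z_j$. It does not lie in $X_a$, since $W_j$ avoids $N_H[X_a]$. Hence
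\[
N_H(W_j)\subseteq N_H(X_a)\cup N_H(X_b),
\]
and so $|N_H(W_j)|\le2\lambda$. Moreover $N_H[W_j]\subseteq N_H[X_b]$, and every later set $W_{j'}$ avoids $N_H[X_b]$. So the sets $W_j$ are disjoint, and no edge of $H$ joins two of them.

At most $2k$ of the sets $W_j$ contain an end of an edge of $Y$. The others have the same neighbors in $G$ as in $H$, so they are pairwise separated regions. There are at least $q$ of them. All steps of the construction need only connectivity tests and maximum flows.
\QED

\subsection{Minimal Crowded Regions}
\label{sect:minimal}

\begin{lemma}\label{lem:find}
If $|E^*|>\tau$, a minimal crowded region can be found in time $16^\lambda\cdot n^{O(1)}$.
\end{lemma}
\proof
Start with the crowded region $R=V(G)$. For all distinct $x,z\in R$, add to $G$ a new vertex $y$ adjacent to $z$ and to all of $V(G)\bs R$, and apply Proposition~\ref{prop:important} with $p=2\lambda$. The members of $\mathcal K$ are exactly the regions of $G$ that contain $x$ and lie in $R-z$. If one of them is crowded, then so is a listed one, and we continue with that region in place of $R$. If this happens for no pair $x,z$, then $R$ is minimal crowded. The region shrinks fewer than $n$ times.
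\QED

\begin{lemma}\label{lem:few}
Let $R$ be a minimal crowded region. A removable set of at most $k$ edges blocks at most $\beta$ candidates in $E(R)$.
\end{lemma}
\proof
Otherwise apply Lemma~\ref{lem:key} to the blocked candidates in $E(R)$, with $q=2\lambda+2$ and $t=\tau$. This gives $2\lambda+2$ disjoint crowded regions, each containing a vertex of $N[R]$. At least two of them avoid $N(R)$. These two meet $R$ and are connected, so they lie in $R$. As they are disjoint, each is a proper subset of $R$, a contradiction.
\QED

We can now justify Step~\ref{st:heavy} by exchanging one edge.

\begin{lemma}\label{lem:heavy}
Let $U$ and $U_0$ be as in Steps~\ref{st:region} and~\ref{st:heavy}. If $E^*$ contains an optimal set, then so does $(E^*\bs U)\cup U_0$.
\end{lemma}
\proof
Choose an optimal $Y\subseteq E^*$ with as few edges in $U\bs U_0$ as possible. Suppose it has such an edge $f$. Then $|U_0|=\beta+k$. The removable set $Y-f$ contains at most $k-1$ edges of $U_0$, and by Lemma~\ref{lem:few} it blocks at most $\beta$. So some $g\in U_0\bs Y$ is not blocked by $Y-f$. The set $Y-f+g$ is removable and at least as heavy as $Y$, and it has fewer edges in $U\bs U_0$. This contradicts the choice of $Y$.
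\QED

\subsection{Choosing Representative Edges}
\label{sect:repr}

Let $R$ be a region and $Y\subseteq E(R)$, and let $P,Q\subseteq N(R)$ be disjoint and nonempty. A \emph{$(P,Q)$-link} of $G-Y$ is a path of $G-Y$ with all vertices in $R$ that starts in $N_{G-Y}(P)$ and ends in $N_{G-Y}(Q)$. It may consist of one vertex. Let $\nu_Y(P,Q)$ be the maximum number of disjoint such links. The \emph{profile} of $Y$ is the function
\[
\mu_Y(P,Q)=\min\{\lambda,\nu_Y(P,Q)\}.
\]
It can be computed with at most $9^\lambda$ maximum flows.

\begin{lemma}\label{lem:swap}
Let $Y,Y'\subseteq E(R)$ be removable sets with the same profile, and let $Z\subseteq E(G)\bs E(R)$. If $Y\cup Z$ is removable, then so is $Y'\cup Z$.
\end{lemma}
\proof
Suppose not, and let $G'=G-Y'-Z$. There is a partition $(A,S,B)$ of $V(G)$ with $A,B\ne\emptyset$ and $|S|<\lambda$ such that $G'$ has no edge between $A$ and $B$. Put $P=A\cap N(R)$ and $Q=B\cap N(R)$.
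\medskip

\noindent{\bf Case 1:} One of $P$ and $Q$ is empty, say $Q$.

Let $K\subseteq B$ be a component of $G'-S$. It avoids $N(R)$, so either $K\subseteq R$ or $K\cap N[R]=\emptyset$. In the first case no edge of $Z$ has an end in $K$, so $S$ separates $K$ from $A$ in $G-Y'$. In the second case no edge of $Y'$ has an end in $K$, so $S$ separates $K$ from $A$ in $G-Z$. Both are impossible, since $Y'$ and $Z$ are removable.
\medskip

\noindent{\bf Case 2:} $P$ and $Q$ are nonempty.

Every $(P,Q)$-link of $G-Y'$ meets $S\cap R$, so $\mu_Y(P,Q)=\mu_{Y'}(P,Q)\le|S\cap R|<\lambda$. By Menger's theorem, some $S_R\subseteq R$ with $|S_R|\le|S\cap R|$ meets every $(P,Q)$-link of $G-Y$. The set $S^*=(S\bs R)\cup S_R$ has fewer than $\lambda$ vertices and avoids $P\cup Q$. As $Y\cup Z$ is removable, $G-Y-Z-S^*$ contains a path from $P$ to $Q$. Take a shortest one.

Its inner vertices avoid $N(R)\subseteq P\cup Q\cup S^*$. So either they form a $(P,Q)$-link of $G-Y$, or the whole path avoids $R$. The former contradicts the choice of $S_R$. In the latter case the path uses no edge of $Y'$ and no vertex of $S$. It then joins $A$ to $B$ in $G'-S$, again a contradiction.
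\QED

Clearly there are at most $(\lambda+1)^{9^\lambda}$ profiles, which would suffice for an FPT algorithm. Gammoids give a better bound.

\begin{lemma}\label{lem:count}
The subsets of $E(R)$ have at most $\rho$ different profiles.
\end{lemma}
\proof
Given $Y$, form a digraph from $(G-Y)[R]$ by directing every edge both ways. For each $p\in N(R)$ add $\lambda$ sources and $\lambda$ sinks. Every neighbor of $p$ in $G-Y$ that lies in $R$ receives an arc from each of these sources and sends an arc to each of these sinks. Let $\Sigma$ be the set of all sources, and consider the gammoid on the sources and sinks.

Let $P^+$ be the set of sources of $P$ and $Q^-$ the set of sinks of $Q$. Let $\ell$ be the maximum number of disjoint directed paths from $P^+$ to $Q^-$. Such paths contain disjoint $(P,Q)$-links. Conversely, up to $\lambda$ disjoint links can be extended to such paths. So $\mu_Y(P,Q)=\min\{\lambda,\ell\}$.

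The set $\Sigma\bs P^+$ is independent, and a path that ends in a source has length zero. Hence $(\Sigma\bs P^+)\cup Q^-$ has rank $|\Sigma\bs P^+|+\ell$, and the gammoid determines the profile. Its ground set does not depend on $Y$ and has at most $4\lambda^2$ elements. After adding loops it has exactly $4\lambda^2\ge16$. Now apply Proposition~\ref{prop:gammoid}(a) and~(b).
\QED

\begin{lemma}\label{lem:repr}
Let $R$ be a region, $U_0\subseteq E(R)$ and $j\ge1$. In time $(|U_0|+1)^j\cdot9^\lambda\cdot n^{O(1)}$ one can compute a set $U_1\subseteq U_0$ with $|U_1|\le j^2\rho$ and the following property. Let $Y\cup Z$ be removable, where $Y\subseteq U_0$, $|Y|\le j$ and $Z\cap E(R)=\emptyset$. Then there is a set $Y'\subseteq U_1$ with $|Y'|=|Y|$, at least as heavy as $Y$, such that $Y'\cup Z$ is removable.
\end{lemma}
\proof
List the removable subsets of $U_0$ with between $1$ and $j$ edges, and group them by size and profile. By Lemma~\ref{lem:count} there are at most $j\rho$ groups. Keep a heaviest set from each group, and let $U_1$ be the union of the sets kept. If $Y=\emptyset$ take $Y'=\emptyset$. Otherwise let $Y'$ be the set kept from the group of $Y$, and apply Lemma~\ref{lem:swap}.
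\QED

Step~\ref{st:repr} of Algorithm~1 applies this lemma with $j=k$.

\subsection{Summary of the Algorithm}
\label{sect:summary}

\begin{thm}\label{thm:main}
Algorithm~1 solves weighted \VCS\ on undirected graphs in time $2^{O(k(\log k+\lambda^6))}$ times a polynomial in the input size. The degree of the polynomial does not depend on $\lambda$.
\end{thm}
\proof
We show that $E^*$ always contains an optimal set. After Step~\ref{st:useful} it contains all removable sets. Suppose the claim holds at the start of an iteration. By Lemma~\ref{lem:heavy} there is an optimal set $Y\cup Z$ with $Y\subseteq U_0$ and $Z\subseteq E^*\bs E(R)$. Lemma~\ref{lem:repr} gives an optimal set $Y'\cup Z$ with $Y'\subseteq U_1$, and this set survives Step~\ref{st:update}. So the set returned in Step~\ref{st:stop} is optimal.

Every iteration makes $E^*$ smaller, because $|U_1|\le\tau<|U|$. Hence there are at most $|E(G)|$ iterations. Step~\ref{st:region} takes time $16^\lambda\cdot n^{O(1)}$ by Lemma~\ref{lem:find}. Steps~\ref{st:stop} and~\ref{st:repr} examine at most $(\beta+k+1)^k$ sets, each in time $9^\lambda$ times a polynomial. Since $\log\beta=O(\log k+\lambda^6)$, the bound follows.
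\QED

With unit weights, the algorithm returns $k$ edges exactly when a removable set of $k$ edges exists. So it also decides the unweighted problem.

\section{A Polynomial Compression}
\label{sect:compression}

In this section $\lambda$ is fixed and there are no weights. Lemma~\ref{lem:key} supplies many separated regions. We show that either each of them contributes an edge to a common removable set, or one of them can be handled by Lemma~\ref{lem:repr} with constant $j$.

A \emph{cut} is a partition $C=(A,S,B)$ of $V(G)$. The edges of $E(A,B)$ \emph{cross} it. Its cost in a region $R$ is
\[
\cost_R(C)=|S\cap R|+\tfrac12|S\cap N(R)|+|E(A,B)\cap E(R)|.
\]
A useful edge $f\in E(R)$ is \emph{firm in $R$} if every cut that it crosses has cost at least $\lambda/2+1$ in $R$.

\begin{lemma}\label{lem:firm}
Let $R_1,\ldots,R_k$ be pairwise separated regions, and let $f_i$ be firm in $R_i$. Then $F=\{f_1,\ldots,f_k\}$ is a removable set of $k$ edges.
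\end{lemma}
\proof
The sets $E(R_i)$ are disjoint, so $F\cap E(R_i)=\{f_i\}$. Suppose $(A,S,B)$ is a cut with $A,B\ne\emptyset$, $|S|<\lambda$ and $E(A,B)\subseteq F$. As $G$ is $\lambda$-connected and every $f_i$ is useful, two edges $f_i,f_j$ cross the cut. Firmness gives $|S\cap R_i|+\frac12|S\cap N(R_i)|\ge\lambda/2$, and the same for $j$. The sets $R_i$, $R_j$ and $N(R_i)\cup N(R_j)$ are disjoint. Adding the two inequalities therefore gives $|S|\ge\lambda$, a contradiction.
\QED

\begin{lemma}\label{lem:hasfirm}
Let $c=2\lambda^2\cdot9^\lambda$, and let $R$ be a region. Every removable set $Y\subseteq E(R)$ with $|Y|>c$ contains an edge that is firm in $R$.
\end{lemma}
\proof
Suppose every $f\in Y$ crosses a cut $C_f=(A_f,S_f,B_f)$ with $\cost_R(C_f)<\lambda/2+1$. More than $2\lambda^2$ of these edges have cuts that induce the same partition of $N(R)$. Among them are $\lambda+1$ edges that form a matching or a star. Let $f$ be one of these.

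Count the vertices of $S_f\cap N[R]$ together with the edges of $E(R)-f$ that cross $C_f$. The total is at most $2(\cost_R(C_f)-1)<\lambda$. The ends of $f$ are not in $S_f$, so each vertex of $S_f$ lies on at most one of the other $\lambda$ edges of the matching or star. Hence one of those edges, $g$, has no end in $S_f$ and does not cross $C_f$. By symmetry, assume both ends of $g$ lie in $A_f$. Put
\[
K=A_f\cap B_g\cap N[R],\qquad S=(S_f\cup S_g)\cap N[R],\qquad K'=V(G)\bs(K\cup S).
\]
One end of $g$ is in $K$ and the other is in $K'$. The cuts $C_f$ and $C_g$ agree on $N(R)$, so $K\subseteq R$.

Every edge from $K$ to $K'$ thus belongs to $E(R)$, and its end in $K'$ lies in $B_f\cup A_g$. So it crosses $C_f$ or $C_g$. Since $f$ and $g$ are absent from $G-Y$, and $S_f\cap N(R)=S_g\cap N(R)$, we get
\[
|S|+|E_{G-Y}(K,K')|\le\cost_R(C_f)+\cost_R(C_g)-2<\lambda.
\]
This contradicts Proposition~\ref{prop:basic}(a) for $G-Y$.
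\QED

\begin{thm}\label{thm:compression}
Let $\lambda$ be fixed. In deterministic polynomial time one can either solve \VCS\ or find a set of $O(k^2)$ edges that contains a solution whenever one exists. Moreover, in randomized polynomial time one can compute $O(k^6)$ bits that determine the answer with probability at least $2/3$.
\end{thm}
\proof
Let $t=c^2\rho$, a constant, and start with the set $E^*$ of useful edges. Greedily find an inclusionwise maximal removable set $F\subseteq E^*$. If $|F|\ge k$, answer YES. Otherwise $F$ blocks every edge of $E^*\bs F$. If $|E^*\bs F|\le3\lambda(t+2)k^2$, return $E^*$.

If not, Lemma~\ref{lem:key} with $q=k$ gives $k$ pairwise separated regions $R$, each with $|E^*\cap E(R)|>t$. For each of them, test whether $E^*\cap E(R)$ has a removable subset of $c+1$ edges. If all do, the answer is YES by Lemmas~\ref{lem:firm} and~\ref{lem:hasfirm}. Otherwise there is a region $R$ such that every solution in $E^*$ has at most $c$ edges in $E(R)$. By Lemma~\ref{lem:repr} with $j=c$, we may replace $E^*\cap E(R)$ by a subset of at most $t$ edges. This makes $E^*$ smaller, and we repeat. Every round takes polynomial time, which proves the first statement.

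For the second, assume $E^*\ne\emptyset$. We may also assume $\log n\le k^2$, since otherwise Algorithm~1 runs in polynomial time. Let $X$ be the set of ends of edges in $E^*$, so $|X|=O(k^2)$. For disjoint nonempty $P,Q\subseteq X$, let $\mu(P,Q)$ be the maximum number of disjoint paths in $G-X$ from $N(P)$ to $N(Q)$, truncated at $\lambda$.

A set $Y\subseteq E^*$ fails to be removable if and only if $X$ has a partition $(P,S_0,Q)$ such that $P,Q\ne\emptyset$, $E(P,Q)\subseteq Y$ and $|S_0|+\mu(P,Q)<\lambda$. Indeed, a separation of $G-Y$ of order less than $\lambda$ is crossed by an edge of $Y$, so it induces such a partition. The converse follows from Menger's theorem.

Hence $k$, $G[X]$, $E^*$ and $\mu$ determine the answer. Apply the construction in the proof of Lemma~\ref{lem:count} with no edges deleted, and with $V(G)\bs X$ and $X$ in place of $R$ and $N(R)$. It shows that $\mu$ is determined by a gammoid with $2\lambda|X|=O(k^2)$ elements. By Proposition~\ref{prop:gammoid}(c), this gammoid can be written down in $O(k^6)$ bits with the required probability.
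\QED

Our running time is exponential in $\lambda$. We leave open whether the problem is FPT in $k$ alone when $\lambda$ is part of the input.

\end{document}
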